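\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{mathtools}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\snd{\operatorname{snd}}
\def\lcm{\operatorname{lcm}}
\def\Z{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{On the asymptotic size of the smallest $n$-uniform hypergraph\\ with positive discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A hypergraph has positive discrepancy if no red--blue coloring of its vertices splits every edge exactly in half.
Let $f(n)$ be the least number of edges in such an $n$-uniform hypergraph, and, for even $n$, let $q$ be the smallest non-divisor of $n/2$.
Alon, Kleitman, Pomerance, Saks and Seymour showed that $f(n)\geq c\log q/\log\log q$.
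Cherkashin and Petrov proved that $f(n)=O(\log q)$ and conjectured that the lower bound has the right order.

We prove this conjecture and find the asymptotics:
$$f(n)=(2+o(1))\frac{\log q}{\log\log q}.$$
More precisely, $f(n)$ is within $O(\log\log q)$ of the least order of a $0/1$ matrix with determinant at least~$q$.
The main step is to show that the determinants of $m\times m$ matrices with entries $0,1$ take all integer values up to $e^{-O(\log^2 m)}$ times the maximal one.
\end{abstract}

\section{Introduction}

A hypergraph consists of a finite set of vertices and a family of its subsets, the edges; it is $n$-uniform if all edges have $n$ vertices.
Color the vertices red and blue, and take the largest difference between the sizes of the two color classes inside an edge.
The minimum of this quantity over all colorings is the \textit{discrepancy} of the hypergraph.

We write $f(n)$ for the least number of edges in an $n$-uniform hypergraph with positive discrepancy, and $\snd(x)$ for the smallest positive non-divisor of $x$.
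For odd $n$ a single edge suffices, so only even $n$ are of interest.
Answering a question of Erd\H{o}s and S\'os, N.~Alon, D.~J.~Kleitman, C.~Pomerance, M.~Saks and P.~Seymour~\cite{AKPSS} showed that $f$ is unbounded.
They proved the lower bound in the next theorem, and an upper bound of order $\log^3 q/\log\log q$.
The upper bound below, which is the best one known to us, is due to D.~Cherkashin and F.~Petrov~\cite{CP}.

\begin{theorem}[\cite{AKPSS,CP}]\label{old}
There are constants $c_1,c_2>0$ such that, for $4\,|\,n$ and $q=\snd(n/2)$,
$$c_1\frac{\log q}{\log\log q}\leq f(n)\leq c_2\log q.$$
\end{theorem}

\noindent Since $\snd(n/2)\leq\snd(n)\leq2\snd(n/2)$, one may equally use $\snd(n)$ here.
It is conjectured in~\cite{CP} that the lower bound is tight up to a constant factor, and that every $q$ is the determinant of a matrix of order $O(\log q/\log\log q)$ with bounded integer entries.

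Call a matrix \textit{binary} if its entries lie in $\{0,1\}$, and let $e$ be the all-ones vector.
The upper bound of~\cite{AKPSS} rests on the quantity $t(q)$: the least number of rows in a binary matrix $M$ such that $Mx=e$ has a unique non-negative solution and this solution has denominator exactly $q$.
(The \textit{denominator} of a rational vector is the least common denominator of its coordinates.)
N.~Alon and V.~H.~V{\~u}~\cite{AV} proved that $t(q)\leq(2+o(1))\log q/\log\log q$ for infinitely many $q$, and left open whether $t(q)=O(\log q)$ for all~$q$.
In both problems the difficulty is that $q$ is prescribed.

Let $D(m)$ be the largest determinant of a binary matrix of order $m$, and put
$$g(q)=\min\{m\geq1 : D(m)\geq q\}.$$
Our main result determines $f(n)$ up to a small additive term. Logarithms are natural unless a base is shown.

\begin{theorem}\label{main}
There is a constant $c$ such that, for every even $n$ with $q=\snd(n/2)$ large enough,
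$$g(q)\leq f(n)\leq g(q)+c\log\log q.$$
\end{theorem}

\begin{corollary}\label{asymp}
Let $q=\snd(n/2)\to\infty$, and define $\mu>4$ by $(\mu/4)^{\mu/2}=q$. Then
$$f(n)=\mu+O(\mu^{1/6})=\frac{2\log q}{\log\log q-\log\log\log q-\log2+o(1)}.$$
Moreover,
$$\limsup_{n\to\infty}\ f(n)\,\frac{\log\log\log n}{\log\log n}=2.$$
\end{corollary}

For a nonsingular integer matrix $A$ of order $s$ put $G(A)=\Z^s/A\Z^s$. This is an abelian group of order $|\det A|$, with one generator for each row of $A$ and one relation for each column.
The hypergraph in Theorem~\ref{main} is built from the following matrix, whose existence also settles the second conjecture of~\cite{CP}.

\begin{theorem}\label{matrix}
For every large enough integer $q$ there is a binary matrix $M$ of order $g(q)+O(\log\log q)$ such that $G(M)\cong\Z/q\Z$.
\end{theorem}

\begin{corollary}\label{spectrum}
There is a constant $c$ such that, for large $m$, every integer of absolute value at most $D(m)e^{-c\log^2m}$ is the determinant of a binary matrix of order $m$.
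\end{corollary}

\begin{corollary}\label{tq}
For every large enough integer $q$ we have $g(q)\leq t(q)\leq g(q)+O(\log\log q)$.
\end{corollary}

The range in Corollary~\ref{spectrum} is $(m/4)^{m/2}e^{o(m)}$. The best earlier range that we know of has order $2^m/m$ and is due to R.~Shah~\cite{Shah}.
Corollary~\ref{tq} extends the bound of Alon and V{\~u} to all $q$.

We first describe an explicit matrix which gives the right order of magnitude, though not the right constant.

\section{Example}

\begin{example}\label{example}
Let $h$ be the least power of two with $h^h>q$, so that $h=O(\log q/\log\log q)$.
Take a Hadamard matrix $H$ of order $h$; its entries are $\pm1$ and $HH^T=hI$.
Write $q=\sum_{i=0}^{h-1}q_ih^i$ with $0\leq q_i<h$, and put
$$A=\begin{pmatrix}I&H^T\\H&T\end{pmatrix},\qquad\mbox{where}\qquad
T=\begin{pmatrix}
0&0&\cdots&0&q_0\\
1&0&\cdots&0&q_1\\
0&1&\cdots&0&q_2\\
\vdots&&\ddots&&\vdots\\
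0&0&\cdots&1&q_{h-1}+h
\end{pmatrix}.$$
Eliminating the block $I$ gives $G(A)\cong G(T-hI)$.
The latter group has generators $z_0,\dots,z_{h-1}$ and relations
$$z_1=hz_0,\quad\dots,\quad z_{h-1}=hz_{h-2},\qquad \sum q_iz_i=0,$$
so it is cyclic of order $q$.

All entries of $A$ are $0,\pm1$, except in the last column, where they are less than $2h$.
We can remove the entries $-1$ by adding, for each generator $z$, a generator $z'$ and the relation $z+z'=0$.
The last column can be made binary with $O(\log h)$ further generators, as in the proof of Lemma~\ref{binary} below.
This gives a binary matrix of order $4h+O(\log h)$ with group $\Z/q\Z$.
For $q=\snd(n/2)$, Lemma~\ref{hyper} turns it into an $n$-uniform hypergraph with positive discrepancy and $O(\log q/\log\log q)$ edges.
\end{example}

The example works because a matrix with small entries can have a very large \textit{cyclic} group, and then one column with moderate entries is enough to prescribe the determinant.
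The group of a Hadamard matrix itself is far from cyclic, and we paid for this by a constant factor in the order.
In the general construction we start from an arbitrary matrix of maximal determinant and make its group cyclic at a much lower price.

\section{Proofs}

Let $A$ be a nonsingular integer matrix of order $s$.
Denote by $r_p(A)$ its corank modulo a prime $p$, and put $r(A)=\max_p r_p(A)$.
Since $r_p(A)$ is the dimension of $G(A)/pG(A)$, the group $G(A)$ is cyclic if and only if $r(A)\leq1$.
The function $D$ is non-decreasing. We use three more standard facts.

\begin{itemize}
\item[(F1)] Every element of $G(A)$ has a \textit{reduced} representative $A\theta$ with $\theta\in[0,1)^s$, and its order is the denominator of $\theta$.
The coordinates of $A\theta$ are at most $s\max|A_{ij}|$ in absolute value, and lie in $[0,s)$ if $A$ is binary.

\item[(F2)] Suppose that the coordinates of a random vector over a field are independent, and each takes any given value with probability at most $\rho$.
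Then the vector lies in a given subspace of codimension $k$ with probability at most $\rho^k$.
Indeed, on this subspace some $k$ coordinates are determined by the others (this is the argument of Odlyzko~\cite{Od}).

\item[(F3)] If $M$ is a binary matrix with $m$ rows, then every vertex of $\{x\geq0: Mx=e\}$ has denominator at most $D(m)$.
Indeed, the columns in its support are linearly independent, so Cramer's rule applies.
\end{itemize}

A \textit{bordering} replaces $A$ with an integer matrix
\begin{equation}\label{border}
A'=\begin{pmatrix}A&u\\v^T&\gamma\end{pmatrix},\qquad \det A'=(\gamma-v^TA^{-1}u)\det A,
\end{equation}
of order $s+1$. Its \textit{weight} is the least integer $b\geq1$ such that all new entries are less than $2^b$ in absolute value.

The plan for Theorem~\ref{matrix} is as follows.
We perturb an extremal binary matrix of order $N$ so that $r=O(\log N)$.
Borderings of total weight $O(\log N)$ then make the group cyclic and give it the order $q$.
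Finally we return to binary entries.
The first lemma, which follows the bordering argument of Brown and Spencer and of Best (see~\cite{BOS}), will compensate for the loss caused by the perturbation.

\begin{lemma}\label{growth}
We have $D(m+1)\geq\frac{\sqrt m}{7}D(m)$. In particular, $g(q)=o(\log q)$.
\end{lemma}

\begin{proof}
Let $A$ be binary of order $m$ with $\det A=D(m)$.
Each row $a$ of $A^{-1}$ has scalar product $1$ with a column of $A$, so $\|a\|_2\geq m^{-1/2}$.
For a uniformly random $u\in\{\pm1\}^m$, Khintchine's inequality gives $\mathbb{E}|\langle a,u\rangle|\geq\|a\|_2/\sqrt3$.
Hence $v^TA^{-1}u\geq\sqrt{m/3}$ for some $u,v\in\{\pm1\}^m$.
Both $u$ and $v$ are differences of two binary vectors, so there are binary $u',v'$ with $|(v')^TA^{-1}u'|\geq\sqrt{m/48}$.
Apply~(\ref{border}) to them with $\gamma=0$.
\end{proof}

Random sign changes in a Hadamard matrix, with simultaneous control of a determinant and of a greatest common divisor, were recently used by Kuhlmann, Oertel and Wengiel~\cite{KOW} to bound Davenport constants. The next lemma is of the same kind.
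In it and in Lemma~\ref{cyclic} we take union bounds only over primes dividing determinants that are already exposed, a device familiar from the study of random integer matrices (see~\cite{NW}).

\begin{lemma}\label{flip}
For large $N$ there is a binary matrix $A$ of order $N$ with
$$|\det A|\geq D(N)e^{-32\log^2N}\qquad\mbox{and}\qquad r(A)\leq32\log N.$$
\end{lemma}

\begin{proof}
Start with a binary matrix of determinant $D(N)$ and replace its rows one by one.
Suppose that the current matrix is nonsingular and that its first $i=N-k$ rows are linearly independent modulo every prime, where $k>32\log N$.
Put $\varepsilon=4\log N/k<1/8$, so that $(1-\varepsilon)^k\leq N^{-4}$.
We show how to replace row $i+1$ so that the first $i+1$ rows become independent modulo every prime, while the absolute value of the determinant is multiplied by at least $1-4\varepsilon$.

As a function of row $i+1$, the determinant is a linear form $\ell(a)=\sum\lambda_ja_j$.
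Let $a^*$ maximize $|\ell|$ on $\{0,1\}^N$, and put $L=|\ell(a^*)|$. Then $L$ is at least the absolute value of the current determinant, and $\sum|\lambda_j|\leq2L$.
Obtain $a$ from $a^*$ by flipping each coordinate independently with probability $\varepsilon$.
Then $\mathbb{E}|\ell(a)-\ell(a^*)|\leq2\varepsilon L$, so with probability at least $1/2$
\begin{equation}\label{large}
|\ell(a)|\geq(1-4\varepsilon)L>0.
\end{equation}

Call a prime $p$ \textit{bad} if $a$ lies in the span of the first $i$ rows modulo $p$.
Fix a set $J$ of $i$ columns on which these rows have a minor $\delta\neq0$ (for $i=0$ put $\delta=1$).
A nonzero determinant of a binary matrix of order at most $N$ has at most $\log_2N!\leq N^2$ prime divisors.
So, by (F2), the probability that some prime divisor of $\delta$ is bad is at most $N^2\cdot N^{-4}$.

To treat the other primes, condition on the coordinates of $a$ in $J$.
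For each of the $k$ indices $j\notin J$, the minor of the first $i$ rows and $a$ on the columns $J$ followed by $j$ equals $\delta a_j+\nu_j$, where $\nu_j$ is now fixed.
Let $P$ be the set of primes that do not divide $\delta$ but divide some nonzero number among the $\nu_j$ and $\delta+\nu_j$. These numbers are determinants of binary matrices, so $|P|\leq2N^3$.
A bad prime divides all the minors $\delta a_j+\nu_j$, and if $\ell(a)\neq0$ then one of these minors is nonzero.
In that case every bad prime not dividing $\delta$ lies in $P$.
For a fixed $p\in P$ the congruences $\delta a_j+\nu_j\equiv0\pmod p$ allow at most one value of each $a_j$, so $p$ is bad with probability at most $(1-\varepsilon)^k\leq N^{-4}$.

Thus the probability that $\ell(a)\neq0$ and some prime is bad is at most $(N^2+2N^3)N^{-4}<1/2$.
So some $a$ satisfies~(\ref{large}) and has no bad primes, as required.

We stop as soon as $k\leq32\log N$. Then $r(A)\leq k$, and, as $1-x\geq e^{-2x}$ on $[0,1/2]$,
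\[
\frac{|\det A|}{D(N)}\geq\prod_{32\log N<k\leq N}\left(1-\frac{16\log N}{k}\right)\geq e^{-32\log^2N}.\qedhere
\]
\end{proof}

Next we reduce the number of generators. (Perturbations of small rank are used in a similar way in algorithms for the Smith normal form, see~\cite{EGV}.)

\begin{lemma}\label{cyclic}
Let $N$ be large, and let $A$ be a nonsingular binary matrix of order $N$ with $r(A)\leq32\log N$.
Then borderings of total weight $O(\log N)$ transform $A$ into a matrix $B$ with $r(B)\leq1$ and $|\det B|\geq|\det A|$.
\end{lemma}

\begin{proof}
In every bordering we choose $\gamma=\pm1$ so that the absolute value of the determinant does not decrease; this is possible by~(\ref{border}).
A bordering increases $r_p$ by at most one.
If, modulo $p$, the vector $u$ is outside the column space and $v^T$ is outside the row space of the current matrix, then the rank grows by two, and so $r_p$ decreases by one.

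\textit{Halving $r$.}
Let $16\leq j\leq16\log N$ be an integer. Suppose that the current matrix $A_0$ has order at most $2N-4j$, entries of absolute value at most $N$, and $r(A_0)\leq4j$.
Put $b=\lceil8j^{-2}\log_2N\rceil$; note that $2^b\leq N$.
We claim that $4j$ borderings of weight at most $b$ give a matrix with $r\leq2j$.

Choose all coordinates of the vectors $u,v$ independently and uniformly from $\{0,\dots,2^b-1\}$, and let $A_1,\dots,A_{4j}$ be the resulting matrices.
We have $0<|\det A_i|\leq(2N^2)^{2N}$, so $\det A_i$ has at most $N^2$ prime divisors.
A coordinate falls into a given class modulo $p$ with probability at most
$$\rho_p=2^{-b}\lceil2^b/p\rceil,\qquad\mbox{and}\qquad\rho_p\leq\frac12,\qquad\rho_p\leq\max\left(2^{-b},\frac2p\right).$$
Call the step from $A_i$ to $A_{i+1}$ a \textit{$p$-failure} if $r_p(A_{i+1})\geq r_p(A_i)\geq j$.
By (F2), given any outcome of the earlier steps, it has probability at most $2\rho_p^j$.

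Suppose that $r_p(A_{4j})>2j$. Let $\tau$ be the least index such that $r_p(A_i)\geq j$ for all $i\geq\tau$.
Then $p$ divides $\det A_\tau$, and the number $F$ of $p$-failures after time $\tau$ exceeds $j$.
Indeed, if $\tau>0$, then $r_p(A_\tau)=j$ and $2j<j+F$. If $\tau=0$, then all other steps decrease $r_p$, and $2j<4j+F-(4j-F)$.

For fixed $\tau$ and $p$, given $A_0,\dots,A_\tau$, the probability of at least $j$ later $p$-failures is at most
$$\binom{4j}{j}(2\rho_p^j)^j\leq(32\rho_p^j)^j\leq\rho_p^{j^2/2}\leq N^{-4}+2^{4-j^2/2}p^{-2}.$$
Summing over the prime divisors of $\det A_\tau$, and then over $\tau$, we get
$$\mathbb{P}\left(r(A_{4j})>2j\right)\leq(4j+1)\left(N^{-2}+2^{4-j^2/2}\right)<1.$$
This proves the claim.

Apply the claim with $j$ running down through the powers of two, from the one in $(8\log N,16\log N]$ to $16$.
There are at most $128\log N$ borderings in all, so the assumptions on the order and on the entries remain valid. The total weight is at most
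$$\sum_j4j\left(1+\frac{8\log_2N}{j^2}\right)=O(\log N),$$
and we arrive at a matrix with $r\leq32$.

\textit{The last steps.}
Suppose that the current matrix $C$ has $r(C)\geq2$.
By the Chinese remainder theorem there are $u,v$ such that, modulo every prime divisor of $\det C$, the vector $u$ is outside the column space of $C$ and $v^T$ is outside its row space.
This remains true when $u$ and $v$ are replaced with their reduced representatives in $G(C)$ and $G(C^T)$.
Bordering with these representatives decreases $r_p$ for every $p$ dividing $\det C$, and leaves $r_p\leq1$ for the other primes. Hence it decreases $r$.
At most $31$ such steps are needed. By (F1) all entries stay bounded by $N^{O(1)}$, so these steps have total weight $O(\log N)$.
\end{proof}

\begin{lemma}\label{prescribe}
Let $B$ be a nonsingular integer matrix of order $s$ with entries of absolute value at most $h$ and with $r(B)\leq1$.
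For every integer $1\leq q\leq|\det B|$, one bordering of weight $O(\log(2sh))$ gives a matrix $C$ with $G(C)\cong\Z/q\Z$.
\end{lemma}

\begin{proof}
Put $\Delta=|\det B|$, and let $u=B\theta$ be the reduced representative of a generator of $G(B)$.
The denominator of $\theta$ is $\Delta$, so the numbers $1,\theta_1,\dots,\theta_s$ generate the group $\frac1\Delta\Z$.
Choose $v\in\Z^s$ and $\gamma\in\Z$ with
$$\gamma-\langle v,\theta\rangle=q/\Delta.$$
For $z\in\Z^s$, replacing $(v,\gamma)$ with $(v-B^Tz,\gamma-\langle z,u\rangle)$ preserves this equality.
So we may assume that $v$ is reduced for $B^T$.
Then $|u_i|,|v_i|\leq sh$ and $|\gamma|\leq s^2h+1$.
By~(\ref{border}) the bordered matrix $C$ has determinant $\pm q$.
The columns of $B$ together with $u$ generate $\Z^s$, so the first $s$ rows of $C$ are independent modulo every prime. Thus $r(C)\leq1$.
\end{proof}

Large entries are removed by repeated doubling, as is usual in such reductions (compare~\cite{CP,HI}).

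\begin{lemma}\label{binary}
Let a nonsingular matrix $C$ be obtained from a binary matrix of order $N$ by borderings of total weight $W$.
Then there is a binary matrix $M$ of order at most $N+14W$ with $G(M)\cong G(C)$.
\end{lemma}

\begin{proof}
We change the presentation of the abelian group $G(C)$, keeping the numbers of generators and relations equal, until every relation says that a sum of distinct generators is zero.

Let $z$ be a generator, and let $S$ be a sum, possibly empty, of distinct generators other than $z$.
A \textit{doubling} adds three generators $z',z'',z^*$ and three relations
$$z+z'=0,\qquad z'+z''=0,\qquad z+z''+S+z^*=0.$$
It does not change the group, and $z^*=-2z-S$.
Recall also that every integer of absolute value less than $2^b$ has the form $\sum_{k=0}^{b+1}\varepsilon_k(-2)^k$ with $\varepsilon_k\in\{0,1\}$.

A bordering of weight $b$ adds a generator $z$, which enters the earlier relations with the coefficients $v_i$.
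By $b+1$ doublings we obtain generators equal to $(-2)^kz$ for $1\leq k\leq b+1$, and we rewrite each term $v_iz$ as a sum of distinct generators taken from these and $z$.
Do this for all borderings.
Now the first $N$ relations are binary, and the relation $R=0$ added by a bordering of weight $b$ has all coefficients less than $2^b$ in absolute value.

Write $R=\sum_{k=0}^{b+1}(-2)^kR_k$, where each $R_k$ is a sum of distinct generators.
Add a generator $z_{b+1}$ with the relation $z_{b+1}+R_{b+1}=0$.
By $b+1$ doublings we obtain generators $z_k=-2z_{k+1}-R_k$ for $k=b,\dots,0$.
Then $z_0=-R$, and we replace the relation $R=0$ with $z_0=0$.

In total, a bordering of weight $b$ contributes $2+6(b+1)\leq14b$ generators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{matrix}]
Put $N_0=g(q)$ and $N=N_0+\lceil100\log N_0\rceil$.
By Lemma~\ref{growth} we have $\log N=O(\log\log q)$ and, for large $q$,
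$$D(N)\geq N_0^{(N-N_0)/3}D(N_0)\geq e^{32\log^2N}q.$$
So the matrix $A$ from Lemma~\ref{flip} has $|\det A|\geq q$.
Apply Lemma~\ref{cyclic} to it. The resulting matrix has order $N+O(\log N)$ and entries bounded by $N^{O(1)}$.
By Lemma~\ref{prescribe}, one more bordering of weight $O(\log N)$ gives the group $\Z/q\Z$.
Lemma~\ref{binary} then yields a binary matrix of order $N+O(\log N)$ with this group.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{spectrum}]
Let $k=\lceil c'\log m\rceil$, where $c'$ is a large constant.
If $q\leq D(m-k)$ is large, then $g(q)\leq m-k$ and $\log\log q=O(\log m)$, so Theorem~\ref{matrix} gives a binary matrix of order at most $m$ with determinant $\pm q$.
For bounded $q\geq0$ take the matrix of order $q+1$ with zeros on the diagonal and ones elsewhere.
Add an identity block to reach the order $m$, and swap two rows to change the sign if needed.
Finally, $D(m)\leq m^kD(m-k)$ by row expansion.
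\end{proof}

We turn to hypergraphs. As in~\cite{CP}, the edges will be unions of disjoint blocks, and pairs of edges will force relations between the colorings of the blocks.
To \textit{tie} two disjoint sets $U,U'$ of the same size, at most $n$, means to add the two edges $U\cup P$ and $U'\cup P$, where $P$ is a new block of $n-|U|$ vertices used nowhere else.
In a coloring that splits every edge in half, tied sets have equally many red vertices.

\begin{lemma}\label{hyper}
Let $M$ be a binary matrix of order $m$ with $G(M)\cong\Z/q\Z$.
Suppose that $n$ is even, $q\nmid n/2$, and $m<2^b\leq n$ for an integer $b$. Then $f(n)\leq m+4b+5$.
\end{lemma}

\begin{proof}
Put $K=2^b$ and write $n=Ky+d$ with $0\leq d<K$.
Let $u=M\theta$ be the reduced representative of a generator of $G(M)$, so that $\theta$ has denominator $q$.
Define integer vectors $x,w$ by
$$x_j=\lfloor y\theta_j\rfloor,\qquad w=yu-Mx=M(y\theta-x).$$
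Then $x_j\geq0$ and $0\leq u_i,w_i<m$.

Take pairwise disjoint blocks of the following sizes:
$$|X_j|=x_j\ \ (1\leq j\leq m),\qquad|Y_*|=y,\quad|Z_*|=1,\qquad|Y_k|=2^ky,\quad|Z_k|=2^k\ \ (0\leq k\leq b).$$
For an integer $0\leq a<2K$, let $Y(a)$ be the union of those $Y_k$ for which $2^k$ occurs in the binary expansion of $a$, and define $Z(a)$ in the same way. Thus $|Y(a)|=ay$ and $|Z(a)|=a$.

For each $0\leq k\leq b$, tie $Y_k$ to $Y_*\cup Y(2^k-1)$ and tie $Z_k$ to $Z_*\cup Z(2^k-1)$. Then add the edges
$$E_0=Y(K)\cup Z(d),\qquad E_i=Y(K-u_i)\cup Z(d+w_i)\cup\bigcup_{j:\,M_{ij}=1}X_j\quad(1\leq i\leq m).$$
We have $|E_0|=n$ and $|E_i|=(K-u_i)y+(d+w_i)+(yu_i-w_i)=n$.
So the hypergraph is $n$-uniform and has at most $4(b+1)+m+1$ edges.

Suppose that a coloring splits every edge in half. By symmetry we may assume that the only vertex of $Z_*$ is blue.
Let $y'$ and $x'_j$ be the numbers of red vertices in $Y_*$ and $X_j$.
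By induction on $k$, the ties show that $Z_k$ has no red vertices and $Y_k$ has $2^ky'$ of them.
The edge $E_0$ now gives $Ky'=n/2$, and $E_i$ gives $(K-u_i)y'+(Mx')_i=n/2$.
Hence $Mx'=y'u$, that is, $x'=y'\theta$.
Since $x'$ is an integer vector, $q$ divides $y'$. So $q$ divides $n/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The number $n/2$ is a multiple of $\lcm(1,\dots,q-1)$, so by Chebyshev's estimate it is exponentially large in $q$.
For the upper bound, apply Lemma~\ref{hyper} to the matrix from Theorem~\ref{matrix}, taking the least $b$ with $2^b>m$. Then $b=O(\log\log q)$ and $2^b\leq n$.

The lower bound follows the approach of~\cite{AKPSS}; we give the proof because we need this exact form.
Consider an $n$-uniform hypergraph with $m<g(q)$ edges.
For each nonzero $a\in\{0,1\}^m$, let $\xi_a$ be the number of vertices with incidence vector $a$.
The point $\xi/n$ lies in the polytope $\{x\geq0:\sum_ax_aa=e\}$, whose dimension is less than $2^m$.
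By Carath\'eodory's theorem it is a convex combination $\sum\lambda_ix^{(i)}$ of at most $2^m$ vertices, and we may assume that $\lambda_1\geq2^{-m}$.
By (F3) the denominator $d_i$ of $x^{(i)}$ is at most $D(m)<q$, so it divides $n/2$.

For $i\geq2$ let $n_i$ be the largest multiple of $d_1d_i$ not exceeding $\lambda_in/2$, and put $n_1=n/2-\sum_{i\geq2}n_i$.
Then $d_1$ divides $n_1$, and
$$0\leq n_1\leq\lambda_1n/2+2^mq^2\leq\lambda_1n.$$
The last inequality holds for large $q$, because $4^mq^2=q^{O(1)}\leq n/2$.
Therefore $\xi'=\sum n_ix^{(i)}$ is an integer vector with $0\leq\xi'\leq\xi$ and $\sum_a\xi'_aa=\frac n2e$.
For each $a$ color $\xi'_a$ of the vertices with incidence vector $a$ red, and color all other vertices blue.
This splits every edge in half, so $f(n)\geq g(q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{asymp}]
Put $\Phi(x)=(x/4)^{x/2}$.
Hadamard's inequality for binary matrices says that $D(m)\leq2\Phi(m+1)$, with equality if there is a Hadamard matrix of order $m+1$.
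Since $2\Phi(m+1)\leq\Phi(m+2)$ for large $m$, we get $g(q)\geq\mu-2$.
By a result of Livinskyi (see~\cite[Section~6]{BOS}), there is a Hadamard matrix of some order $h$ with $\mu\leq h\leq\mu+O(\mu^{1/6})$. Then $g(q)<h$.
Theorem~\ref{main} now gives $f(n)=\mu+O(\mu^{1/6})$.
The second expression follows from
$$\mu=\frac{2\log q}{\log(\mu/4)},\qquad\log(\mu/4)=\log\log q-\log\log\log q-\log2+o(1).$$

By the prime number theorem $\snd(n/2)\leq(1+o(1))\log n$, with asymptotic equality for $n=2\lcm(1,\dots,k)$.
If $n$ is odd or $\snd(n/2)$ is bounded, then $f(n)$ is bounded by~\cite{CP}. This gives the upper limit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{tq}]
The lower bound is immediate from (F3).
For the upper bound take $K=2^b$ with $\log^2q<K\leq2\log^2q$, and write $q=Ky+d$ with $0\leq d<K$.
By Theorem~\ref{matrix} there is a binary matrix $M$ with $G(M)\cong\Z/y\Z$, of order $m\leq g(q)+O(\log\log q)$. For large $q$ we have $m^2<K$.
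Build the blocks and the edges as in the proof of Lemma~\ref{hyper}, with this $M$ and with edge size $q$; the construction itself does not use parity.
Now $\theta$ has denominator $y$, so $x=y\theta$ and $w=0$.

As in Lemma~\ref{prescribe}, there are an integer $a$ and a vector $v$, reduced for $M^T$, with $\langle v,\theta\rangle=a+1/y$.
Here $0\leq v_j<m$ and $0\leq a<m^2$.
Write $v=\sum_{k<b}2^kv^{(k)}$ with binary vectors $v^{(k)}$.
For $k=b-1,\dots,0$ take two new blocks $S_k,S'_k$ of the same size as the set
$$S_{k+1}\cup S'_{k+1}\cup\bigcup_{j:\,v^{(k)}_j=1}X_j,$$
and tie each of them to this set (the terms $S_b,S'_b$ are omitted).
All these sizes are at most $|S_0|=\langle v,x\rangle=ay+1\leq q$.
Finally, tie $S_0$ to $Y(a)\cup Z_*$.

Let $\widetilde M$ be the incidence matrix of edges and blocks, with a column for every block, including the empty ones. It has $m+O(b)$ rows, and the vector of block sizes is a non-negative solution of $\widetilde M\xi=qe$.
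Consider any real solution, and let $x'_j,y',z'$ be its values on $X_j,Y_*,Z_*$.
The ties give the values $2^ky'$ on $Y_k$ and $2^kz'$ on $Z_k$. So the edges $E_0,\dots,E_m$ give $Ky'+dz'=q$ and $x'=y'\theta$.
The new ties give $\langle v,x'\rangle=ay'+z'$, that is, $y'=yz'$.
Hence $z'=1$, and all other values are determined.
So the solution is unique, it is integral, and one of its coordinates is $1$.
Therefore the unique solution of $\widetilde M\xi=e$ has denominator exactly $q$.
\end{proof}

\section{Discussion}

\begin{itemize}

\item The error $O(\mu^{1/6})$ in Corollary~\ref{asymp} comes only from the gaps between the known orders of Hadamard matrices.
If the Hadamard conjecture holds, then Theorem~\ref{main} gives $f(n)=\mu+O(\log\mu)$.

\item We do not know whether $f(n)=g(q)+O(1)$, or whether the factor $e^{-c\log^2m}$ in Corollary~\ref{spectrum} can be replaced with $m^{-c}$.
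Our proof spends about $\log N$ rows twice: to compensate for the perturbation in Lemma~\ref{flip}, and to encode the borders in Lemmas~\ref{binary} and~\ref{hyper}.
Both losses would have to be avoided.

\item The product construction from~\cite[Section~4]{CP} carries our bound over to any fixed discrepancy $r$.
Let $n'$ be an even integer nearest to $n/r$. Take $2r-1$ disjoint copies of a hypergraph realizing $f(n')$, and form all unions of $r$ edges from distinct copies.
In any coloring, some $r$ copies have edges in which the same color leads by at least $2$, so the discrepancy is at least $2r$.
Adding or deleting at most $r$ vertices in each edge, we get an $n$-uniform hypergraph with discrepancy at least $r$ and
$$O_r\left(\left(\frac{\log\log n}{\log\log\log n}\right)^r\right)$$
edges. It would be interesting to know whether the exponent $r$ can be replaced with $1$.

\end{itemize}

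\end{document}
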